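# A short proof of the limit law for *k* edge-disjoint minimum spanning trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shabanov and Zvonkov found the limiting minimum weight of $k$ edge-disjoint spanning trees in a complete graph with i.i.d. edge weights. We give a short elementary proof of their theorem. The main step computes $\max_S(e(S)-k|S|)$ in a sparse random graph, by completing a square for the lower bound and adding one vertex for the upper bound. No result on cores, orientability or local weak limits is used.

## 1. Introduction

Fix an integer $k\ge2$. Let $Z_\lambda$ be a Poisson variable of mean $\lambda$, and put
$$\pi_j(\lambda)=\mathbb P(Z_\lambda\ge j),\qquad \mu(\lambda)=\mathbb E[Z_\lambda\mid Z_\lambda>k]=\frac{\lambda\pi_k(\lambda)}{\pi_{k+1}(\lambda)} .$$
Since $\lambda\mu'(\lambda)=\operatorname{Var}(Z_\lambda\mid Z_\lambda>k)>0$, the function $\mu$ increases from $k+1$ to $\infty$. Define $\lambda_k$ and $c_k$ by
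$$\mu(\lambda_k)=2k,\qquad c_k=\lambda_k/\pi_k(\lambda_k).$$
Let $\beta(c)=0$ for $c<c_k$. For $c\ge c_k$, let $\beta(c)$ be the largest root of $\beta=\pi_k(c\beta)$.

**Theorem 1** (Shabanov–Zvonkov [SZ, Theorem 1.2]). *Give the edges of $K_n$ i.i.d. weights $w_e\ge0$ with $\mathbb P(w_e\le t)\sim at$ as $t\downarrow0$, where $a>0$. Let $W_n$ be the minimum total weight of $k$ edge-disjoint spanning trees. Then*
$$W_n\longrightarrow\frac1{2a}\int_0^\infty x\bigl(1-\beta(x)^2\bigr)\,dx\qquad\text{in probability.}$$

Our $c_k$ is the constant $2c_k'$ of [SZ, §3.4], the average degree of the random graph at which its $(k+1)$-core reaches average degree $2k$. The introduction of [SZ] misprints the equations for $c_k'$ and $\beta$. We use the definitions from the body of that paper, which agree with [FJ].

### Previous results

For one tree the limit is $\zeta(3)/a$, by Frieze [F]. Frieze and Johansson [FJ] found the limiting mean $4.1704\ldots$ for $k=2$ and uniform weights, using a long first-moment calculation in the 3-core.

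The difficulty is to find the size of a largest union of $k$ forests in $G(n,c/n)$. The proof in [SZ] starts from two substantial results:

- the Pittel–Spencer–Wormald theorem on cores [PSW];
- a bound on subgraph densities at $c_k$, taken from [GPS], which reflects the fact that $c_k$ is the $k$-orientability threshold [CSW, FR].

It then follows the rank of the core through the random graph process.

There are other possible starting points. Lelarge [L] found the asymptotic size of a largest $k$-orientable subgraph, using Gibbs measures on unimodular networks. By max-flow min-cut, his result gives the limit in Proposition 2 below. Anantharam and Salez [AS] determined that limit for real $k$, using balanced loads on local weak limits. Peled [P] recently proved the same rank formula for the generic rigidity matroid, using spectral theory on Galton–Watson trees.

### What is new

The contribution is the proof. Section 2 replaces all of the above machinery by about a page of computation with expectations on finite graphs. Sections 3 and 4 deduce Theorem 1, and show that for uniform weights the convergence also holds in $L^1$. An appendix, not needed for Theorem 1, derives the second theorem of [SZ], on the giant $k$-deeply connected component.

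The lower bound in Section 2 is an interpolation in the spirit of [G, BGT]. The upper bound follows the Aizenman–Sims–Starr scheme [ASS]. These two methods, with a random "pinning" perturbation, were used for ranks of sparse matrices in [CEGHR]. Random loops play the role of pinning here, and monotonicity makes a decorrelation lemma unnecessary. The integral formula for the weight and the use of short cycles in Section 3 follow [FJ]. The former goes back to [AB].

### Tools

We quote three textbook facts. For the first two see [O], and for the third see [S].

1. **Matroid union** (Nash-Williams, Edmonds). The unions of $k$ forests in $K_n$ are the independent sets of a matroid. The rank of a graph $G\subseteq K_n$ in this matroid is $r(G)=e(G)-N(G)$, where
$$N(G)=\max_{F\subseteq E(G)}\bigl(|F|-k(n-\kappa(F))\bigr)\tag{1}$$
and $\kappa(F)$ is the number of components of $([n],F)$. For $n\ge2k$, which we assume, the bases are the unions of $k$ edge-disjoint spanning trees.

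2. **The greedy algorithm.** Given a linear order on the elements of a matroid, there is a basis that contains exactly $r(I)$ elements of each initial segment $I$. It has minimum weight for every weight function that is nondecreasing along the order.

3. **The Efron–Stein inequality.** If a graph parameter changes by at most 1 when an edge is added, then its variance in $G(n,p)$ is at most $\binom n2p$.

## 2. The main step

Let $H$ be a multigraph, with loops allowed. Write $e(S)$ for the number of edges, including loops, inside a vertex set $S$, and put
$$X(H)=\max_{S\subseteq V(H)}\bigl(e(S)-k|S|\bigr).$$
The empty set is allowed. For $c>0$ define
$$\psi(\lambda)=\mathbb E(Z_\lambda-k)_+,\qquad f(c)=\max_{\lambda\ge0}\Bigl(\psi(\lambda)-\frac{\lambda^2}{2c}\Bigr).\tag{2}$$
The maximum exists because $0\le\psi(\lambda)\le\lambda$.

**Proposition 2.** *For every $c>0$, we have $\mathbb E X(G(n,c/n))/n\to f(c)$.*

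*Proof.* Since $e(S\cup S')+e(S\cap S')\ge e(S)+e(S')$, the union of two maximisers of $e(S)-k|S|$ is a maximiser. So there is a maximiser $U=U(H)$ that contains all the others.

The values being integers, a new edge $uv$ (possibly a loop) raises $X$ exactly when some maximiser contains $u$ and $v$. Whether or not this happens, $U$ remains a maximiser. Hence
$$X(H+uv)-X(H)=\mathbf 1\{u,v\in U(H)\},\qquad U(H+uv)\supseteq U(H).\tag{3}$$

Let $H_m(p,h)$ be the random multigraph on $[m]$ with a Poisson$(p)$ number of edges on each pair and a Poisson$(h+p/2)$ number of loops at each vertex, all independent. Put
$$A_m(p,h)=\mathbb E X(H_m(p,h)).$$
A Bernoulli$(p)$ and a Poisson$(p)$ variable can be coupled to differ by at most $p^2$ in mean. So $G(n,c/n)$ and $H_n(c/n,0)$ can be coupled to differ in $O(1)$ edges in mean. By (3), it suffices to prove that $A_n(c/n,0)/n\to f(c)$.

For a function $\varphi$ with bounded increments, $\frac d{d\lambda}\mathbb E\varphi(Z_\lambda)=\mathbb E[\varphi(Z_\lambda+1)-\varphi(Z_\lambda)]$. Applying this to each pair and each vertex, we get from (3) that
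$$\partial_hA_m=\mathbb E|U|,\qquad \partial_pA_m=\mathbb E\Bigl[\tbinom{|U|}2+\tfrac12|U|\Bigr]=\tfrac12\mathbb E|U|^2.\tag{4}$$
Since $U$ can only grow when edges are added, $A_m$ is nondecreasing and convex in each variable separately.

**Lower bound.** Fix $\lambda\ge0$. For $0\le t\le c$, completing the square gives
$$\frac d{dt}A_n\Bigl(\frac tn,\ \lambda-\frac{\lambda t}c\Bigr)=\mathbb E\Bigl[\frac{|U|^2}{2n}-\frac{\lambda|U|}c\Bigr]\ge-\frac{n\lambda^2}{2c^2}.$$
At $t=0$ there are only loops, so $A_n(0,\lambda)=n\psi(\lambda)$. Integrating over $t$ and maximising over $\lambda$ gives $A_n(c/n,0)\ge nf(c)$.

**Upper bound.** Let $m\ge1$, $p=c/(m+1)$, $H=H_m(p,h)$ and $U=U(H)$. Independently, take variables $d_u\sim\text{Poisson}(p)$ for $u\in[m]$ and $\ell\sim\text{Poisson}(h+p/2)$. Extend $H$ in two ways:

- Form $H^+$ by adding a new vertex with $\ell$ loops and with $d_u$ edges to each $u$. It is distributed as $H_{m+1}(p,h)$.
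- Form $H'$ by adding $d_u$ loops at each $u$. It is distributed as $H_m(p,h+p)$.

A vertex set of $H^+$ either omits or contains the new vertex, so
$$X(H^+)=\max\{X(H),\ X(H')+\ell-k\}.$$
Put $D=\sum_{u\in U}d_u$ and $R=X(H')-X(H)-D$. Testing the set $U$ in $H'$ shows that $R\ge0$. Therefore
$$X(H^+)-X(H)=(D+R+\ell-k)_+\le(D-k)_++R+\ell.\tag{5}$$

Given $H$, the variable $D$ is Poisson with mean $p|U|$. By (2) and (4),
$$\mathbb E(D-k)_+=\mathbb E\psi(p|U|)\le f(c)+\frac{p^2}c\,\partial_pA_m(p,h)\le f(c)+A_m(c/m,h)-A_m(p,h).$$
The last step uses convexity in $p$ and the inequality $p+p^2/c\le c/m$.

Next, write $\sigma(h)=\partial_hA_m(p,h)\in[0,m]$. By (4) and convexity in $h$,
$$\mathbb ER=A_m(p,h+p)-A_m(p,h)-p\,\sigma(h)\le p\bigl(\sigma(h+p)-\sigma(h)\bigr).$$
Taking expectations in (5) now gives
$$A_{m+1}\Bigl(\frac c{m+1},h\Bigr)\le A_m\Bigl(\frac cm,h\Bigr)+f(c)+h+\frac p2+p\bigl(\sigma(h+p)-\sigma(h)\bigr).\tag{6}$$

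Fix $\varepsilon>0$ and average (6) over $h\in[0,\varepsilon]$. The last term telescopes:
$$\int_0^\varepsilon\bigl(\sigma(h+p)-\sigma(h)\bigr)\,dh=\int_\varepsilon^{\varepsilon+p}\sigma-\int_0^p\sigma\le pm\le c.$$
So the averages $B_m=\varepsilon^{-1}\int_0^\varepsilon A_m(c/m,h)\,dh$ satisfy
$$B_{m+1}\le B_m+f(c)+\varepsilon+O_{c,\varepsilon}(1/m).$$
Summing over $m$ gives $\limsup B_n/n\le f(c)+\varepsilon$. Since $A_n(c/n,0)\le B_n$ and $\varepsilon$ is arbitrary, the proof is complete. ∎

## 3. From the main step to the weight of the trees

Give the edges of $K_n$ independent uniform labels $\xi_e\in(0,1)$. Let $G_c$ consist of the edges with $\xi_e\le c/n$, so that $G_c$ is distributed as $G(n,c/n)$ for $c\le n$. Put
$$\Delta_n(c)=\frac{k(n-1)-r(G_c)}n\in[0,k],\qquad \Delta(c)=k-\frac c2+f(c).$$

**Lemma 3.**

(a) *For each $c>0$, we have $\Delta_n(c)\to\Delta(c)$ in $L^1$.*

(b) *For all $c\ge10k$ and $n\ge 2k$, we have $\mathbb E\Delta_n(c)\le6k\,\mathrm e^{-c/(2k)}$.*

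*Proof.* (a) Let $\nu(G)$ be the largest number of vertex-disjoint cycles in $G$. We claim that
$$X(G)\le N(G)\le X(G)+k\nu(G).$$
For the first inequality, take $F$ in (1) to be the set of edges inside $U(G)$.

For the second, write the expression in (1) as the sum of $|E(C)|-k(|V(C)|-1)$ over the components $C$ of $([n],F)$. Tree components contribute at most 0. There are at most $\nu(G)$ other components. If $S$ is the union of their vertex sets, they contribute at most $e(S)-k|S|+k\nu(G)$. This proves the claim.

The expected number of $j$-cycles in $G_c$ is at most $c^j$. Hence $\mathbb E\nu(G_c)\le n/L+\sum_{j\le L}c^j$ for every $L$, and so $\mathbb E\nu(G_c)=o(n)$. Proposition 2 now gives $\mathbb EN(G_c)/n\to f(c)$, that is, $\mathbb E\Delta_n(c)\to\Delta(c)$. Finally, $\operatorname{Var}\Delta_n(c)\le c/(2n)$ by the Efron–Stein inequality.

(b) For $c\ge n$ we have $\Delta_n(c)=0$. Otherwise put $d=c/k\ge10$, and colour the edges of $G_c$ independently and uniformly with $k$ colours. Each colour class is distributed as $G(n,d/n)$. Let $\kappa_i$ be the number of components of the $i$th class. Taking a spanning forest in each class shows that $n\Delta_n(c)\le\sum_i(\kappa_i-1)$.

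At most one component has more than $n/2$ vertices. Counting the others by their spanning trees gives
$$\mathbb E(\kappa_i-1)\le\sum_{1\le s\le n/2}\binom ns s^{s-2}\Bigl(\frac dn\Bigr)^{s-1}\mathrm e^{-ds/2}\le\frac nd\sum_{s\ge1}\bigl(d\,\mathrm e^{1-d/2}\bigr)^s\le6n\,\mathrm e^{-d/2},$$
because $d\,\mathrm e^{1-d/2}\le1/2$. ∎

**Uniform weights.** Let $T$ be the greedy basis for the order of the labels. It has exactly $n\Delta_n(c)$ edges with label greater than $c/n$. Hence
$$\sum_{e\in T}\xi_e=\int_0^\infty\bigl|\{e\in T:\xi_e>t\}\bigr|\,dt=\int_0^\infty\Delta_n(c)\,dc.$$
By Lemma 3(a), the bound in Lemma 3(b) also holds for $\Delta(c)$. Dominated convergence then gives $\int_0^\infty\mathbb E|\Delta_n(c)-\Delta(c)|\,dc\to0$. Therefore
$$\sum_{e\in T}\xi_e\longrightarrow\int_0^\infty\Delta(c)\,dc\qquad\text{in }L^1.$$

**General weights.** Realise the weights as $w_e=Q(\xi_e)$, where $Q(x)=\inf\{t\ge0:\mathbb P(w_e\le t)\ge x\}$. Since $Q$ is nondecreasing, the same basis $T$ is optimal, and $W_n=\sum_{e\in T}Q(\xi_e)$.

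The hypothesis on the weights gives $Q(x)\sim x/a$ as $x\downarrow0$. Moreover, for each $\varepsilon>0$, Lemma 3(b) gives
$$\mathbb P\Bigl(\max_{e\in T}\xi_e>\varepsilon\Bigr)\le n\,\mathbb E\Delta_n(\varepsilon n)\to0.$$
So $W_n\big/\sum_{e\in T}\xi_e\to1/a$ in probability, and
$$W_n\longrightarrow\frac1a\int_0^\infty\Delta(c)\,dc\qquad\text{in probability.}\tag{7}$$

## 4. The value of the limit

**Lemma 4.** *We have $f(c)=\frac12\int_0^c\beta(x)^2\,dx$. The function $\beta$ is nondecreasing, and continuous except at $c_k$.*

*Proof.* Note that $\psi=\lambda\pi_k-k\pi_{k+1}$ and $\psi'=\pi_k$. For $\lambda>0$ put
$$\gamma(\lambda)=\frac\lambda{\pi_k(\lambda)},\qquad g(\lambda)=\psi(\lambda)-\frac{\lambda\pi_k(\lambda)}2=\pi_{k+1}(\lambda)\Bigl(\frac{\mu(\lambda)}2-k\Bigr).$$
The positive critical points in (2) are the solutions of $\gamma(\lambda)=c$, and the value at such a point is $g(\lambda)$. Thus
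$$f(c)=\max\bigl(\{0\}\cup\{g(\lambda):\gamma(\lambda)=c\}\bigr).$$

The second expression for $g$ shows that $g<0$ on $(0,\lambda_k)$, that $g(\lambda_k)=0$, and that $g'>0$ on $[\lambda_k,\infty)$. The first expression gives
$$g'=\tfrac12(\pi_k-\lambda\pi_k')=\tfrac12\pi_k^2\,\gamma'.$$
Hence $\gamma'>0$ on $[\lambda_k,\infty)$, and $\gamma$ maps this interval bijectively onto $[c_k,\infty)$. Let $\lambda(c)$ be the inverse map.

It follows that $f(c)=0$ for $c\le c_k$ and $f(c)=g(\lambda(c))$ for $c\ge c_k$. In the latter case $\lambda(c)$ is the largest root of $\lambda=c\pi_k(\lambda)$. So $\beta(c)=\lambda(c)/c=\pi_k(\lambda(c))$, which is continuous and increasing. For $c>c_k$ the chain rule gives $f'(c)=g'/\gamma'=\frac12\beta(c)^2$. ∎

**Proof of Theorem 1.** By Lemma 4, $\Delta(c)=k-\frac12\int_0^c(1-\beta^2)$. By Lemma 3, $\Delta(c)\to0$ as $c\to\infty$. Hence $\Delta(c)=\frac12\int_c^\infty(1-\beta^2)$, and changing the order of integration gives
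$$\int_0^\infty\Delta(c)\,dc=\frac12\int_0^\infty x\bigl(1-\beta(x)^2\bigr)\,dx.$$
Together with (7), this proves the theorem. ∎

## Appendix. The giant deeply connected component

Call a set $C$ of at least two vertices *deep* in $G$ if $G[C]$ has $k$ edge-disjoint spanning trees. We write "whp" for "with probability tending to 1".

**Theorem 5** ([SZ, Theorem 1.4]). *If $c<c_k$, then whp $G(n,c/n)$ has no deep set. If $c>c_k$, then whp it has exactly one maximal deep set, and the size of this set divided by $n$ tends to $\beta(c)$ in probability.*

*Proof.* We use four observations.

(i) *Maximal deep sets are disjoint.* If deep sets $C$ and $C'$ meet, extend each of the $k$ trees on $C$ to a tree on $C\cup C'$, using edges of the corresponding tree on $C'$. No added edge lies inside $C$, so the new trees are edge-disjoint.

(ii) *A deep set $C$ with $e(C)\ge k|C|$ lies in $U=U(G)$.* Indeed, $e(U\cup C)-e(U)\ge k|C\setminus U|$. This follows from the $k$ trees if $C$ meets $U$, and from the hypothesis otherwise. So $U\cup C$ is a maximiser.

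(iii) *If adding an edge $uv$ to $G$ raises $N$, then $u$ and $v$ lie in a common deep set of $G$.* The edge $uv$ lies in a matroid circuit $\Gamma\subseteq G+uv$. Since $N(\Gamma)>0$, formula (1) gives a connected $F\subseteq\Gamma$ with $|F|>k(|V(F)|-1)$. This $F$ is dependent, so $F=\Gamma$. Thus $\Gamma-uv$ is a union of $k$ forests on $V(\Gamma)$ with at least $k(|V(\Gamma)|-1)$ edges. These forests must be edge-disjoint spanning trees.

(iv) *For some $\delta=\delta(c)>0$, whp every deep set of $G_c$ has more than $\delta n$ vertices.* A deep set of size $s$ spans at least $2(s-1)$ edges. So $s\ge4$, and the set spans at least $3s/2$ edges. For small $\delta$, the expected number of such sets with $s\le\delta n$ is at most
$$\sum_{4\le s\le\delta n}\Bigl(\frac{\mathrm en}s\Bigr)^s\Bigl(\frac{\mathrm ecs}{3n}\Bigr)^{3s/2}=\sum_{4\le s\le\delta n}\Bigl(O_c\bigl(\sqrt{s/n}\bigr)\Bigr)^s=o(1).$$

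Fix $c\ne c_k$. Let $b_1n\ge b_2n\ge\cdots$ be the sizes of the maximal deep sets of $G_c$, padded with zeros. We write $o_P$ for error terms in probability.

*Upper bound.* Fix $\varepsilon>0$. For fixed $t$, the graph $G_t$ has $O(n)$ edges whp. Given $G_t$, each missing edge appears in $G_{t+\varepsilon}$ independently with probability $\varepsilon/(n-t)$.

By (i) and (iv), whp each of the at most $1/\delta$ maximal deep sets of $G_c$ gains at least $k$ edges by time $c+\varepsilon$. By (ii), they then all lie in $U=U(G_{c+\varepsilon})$. Between times $c+\varepsilon$ and $c+2\varepsilon$, the set $U$ gains $\varepsilon|U|^2/(2n)+o_P(n)$ edges, and $X$ rises by at least this amount.

By Proposition 2 and the Efron–Stein inequality, $X(G_t)/n\to f(t)$ in probability. Lemma 4 therefore gives $|U|/n\le\beta(c+2\varepsilon)+o_P(1)$. Since $\varepsilon$ is arbitrary,
$$\sum_ib_i\le\beta(c)+o_P(1).\tag{8}$$
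With (iv), this settles the case $c<c_k$.

*Lower bound.* Let $c>c_k$. For $t\le c$, differentiating with respect to each edge probability and using (iii) gives
$$\frac d{dt}\mathbb EN(G_t)=\frac1n\sum_{uv}\mathbb E\bigl[N(G_t+uv)-N(G_t-uv)\bigr]\le\frac n2\,\mathbb E\sum_ib_i^2,$$
where $G_t\pm uv$ is $G_t$ with the edge $uv$ forced to be present or absent. Integrate over $[c-\varepsilon,c]$, use $\mathbb EN(G_t)/n\to f(t)$, and let $\varepsilon\to0$. This yields
$$\liminf_{n\to\infty}\mathbb E\sum_ib_i^2\ge\beta(c)^2.$$

By (8), $\sum_ib_i^2\le\beta(c)b_1+o_P(1)$. All these variables are bounded, so $\liminf\mathbb Eb_1\ge\beta(c)$. Combined with (8), this forces $b_1\to\beta(c)$ and $b_2\to0$ in probability. By (iv), $b_2=0$ whp. ∎
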